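\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}^0}
\newcommand{\Ray}{\mathtt{Ray}}
\newcommand{\IGW}{\mathtt{IGW}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\px}{\overleftarrow{x}}

\title{A short proof of the Einstein relation for biased random walk\\
on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two-sided Einstein relation of Ben Arous, Hu,
Olla and Zeitouni for biased random walk on Galton--Watson trees. On the
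transient side, a last-exit identity shows that the velocity equals the mean
effective conductance of the tree, up to an error controlled by its variance.
The proof uses no invariant measure for the environment, no renewal theory,
and no exact formula for the transient velocity.
\end{abstract}

\section{Introduction}

Let $\{p_k\}$ be an offspring law with $p_0=0$ and mean $m>1$. Put
\[
m_2=\sum_k k(k-1)p_k,\qquad m_3=\sum_k k(k-1)(k-2)p_k,
\]
and assume that $m_3<\infty$. Fix $\alpha\in\mathbb R$ and set
$\lambda=me^{-\alpha}$. On a Galton--Watson tree with this offspring law,
let $\{Y_t\}_{t\ge0}$ be the walk that starts at the root, moves to each child
of its current position at rate $1$, and moves to the parent at rate
$\lambda$. Write $|x|$ for the generation of a vertex $x$.

The walk is transient exactly when $\alpha>0$ \cite{Ly}. At $\alpha=0$, if
$\{p_k\}$ has exponential tails, $|Y_t|$ rescales to a reflected Brownian
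motion with diffusivity
\begin{equation}\label{D}
\D=\frac{2m^2(m-1)}{m_2},
\end{equation}
see \cite{PZ,DS}. For us, \eqref{D} is simply the definition of $\D$. For
$1<\lambda<m$, Lyons, Pemantle and Peres \cite[Theorem 3.1]{LPP} proved that
there is a constant $\bar v_\alpha\in(0,\infty)$ such that
\begin{equation}\label{LLN}
|Y_t|/t\longrightarrow\bar v_\alpha\quad\text{almost surely.}
\end{equation}
(They treat the jump chain, which has a speed $\ell\in(0,1)$. Away from the
root, backward jumps arrive at the constant rate $\lambda$, so
$\bar v_\alpha=2\lambda\ell/(1-\ell)$.) The law of large numbers \eqref{LLN}
is the only result on these walks that our proof takes from the literature.

The following theorem is due to Ben Arous, Hu, Olla and Zeitouni \cite{BHOZ},
who assumed exponential tails.

\begin{theorem}[Einstein relation]\label{thm:GW}
We have
\[
\lim_{\alpha\searrow0}\frac{\bar v_\alpha}{\alpha}=\frac{\D}{2}.
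\]
\end{theorem}

Relations of this kind are often proved by combining the change of measure of
Lebowitz and Rost \cite{LR} with regeneration estimates that are uniform in
the bias, as in \cite{GMP}; see \cite{MZ} for a related model on trees. The
proof in \cite{BHOZ} goes differently. It represents $\bar v_\alpha$ through
a spine decomposition, an auxiliary one-dimensional walk and the renewal
theorem. Later A\"{\i}d\'ekon \cite{Ai14} identified the limit law of the
environment seen from the walker, and obtained an exact formula for the speed
in terms of conductances. Lin \cite{Lin} verified the stationarity of that law
by a direct computation. A\"{\i}d\'ekon's formula, combined with the
conductance asymptotics of \cite[Proposition 3.1]{BHOZ}, gives a second route
to Theorem \ref{thm:GW}, and this is the shortest earlier route that we know.

Both routes first compute the velocity exactly. We avoid this step. The walk
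leaves a vertex $x$ for good, toward its descendants, at a rate $C(x)$ equal
to the effective conductance of the subtree of $x$. It leaves each level for
good exactly once. If the time spent at $x$ did not depend on $C(x)$, the mean
time spent at a level would therefore be $1/\E C$, and the velocity would be
$\E C$. The dependence is in fact weak: final departures toward the parent
occur at a rate of at least $\lambda-1$, whereas $C(x)$ is of order $\alpha$.
This leads to
\[
0\le \E C-\bar v_\alpha\le\frac{\Var C}{\lambda-1},
\]
after which only a moment computation for $C$ remains.

To allow both signs of $\alpha$, we use the setting of \cite{PZ,BHOZ}. Take a
half-line $\Ray=(u_0,u_1,\dots)$ with root $o=u_0$, and declare $u_{j+1}$ to be
the parent of $u_j$. Independently for each $j\ge1$, give $u_j$ a total of $k$
children with probability $kp_k/m$, one of them being $u_{j-1}$. The other
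children, and $o$ itself, are the roots of independent Galton--Watson trees.
The law of the resulting tree $\T$ is denoted by $\IGW$. Every vertex $x$ now
has a parent $\px$, and a level $\rho(x)\in\mathbb Z$ determined by $\rho(o)=0$
and $\rho(x)=\rho(\px)+1$. Let $\{X_t\}_{t\ge0}$ be the walk on $\T$ started at
$o$, with the same rates as before. Theorem \ref{thm:GW} is contained in the
next statement, which is the main theorem of \cite{BHOZ} with an error term
added.

\begin{theorem}\label{thm:main}
If $\lambda>1$ and $\alpha\ne0$, then $\rho(X_t)/t$ converges almost surely to
a constant $v_\alpha$, which equals $\bar v_\alpha$ when $\alpha>0$. As
$\alpha\to0$ from either side,
\[
v_\alpha=\frac{\D}{2}\,\alpha+O(\alpha^2).
\]
\end{theorem}

\begin{remark}
If only $m_2<\infty$ is assumed, the theorem holds with $o(\alpha)$ in place
of $O(\alpha^2)$; see Remark \ref{rem:var}.
\end{remark}

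Section \ref{sec:neg} treats $\alpha<0$. There the passage time argument of
Solomon \cite{So} replaces the invariant measure constructed in \cite{BHOZ}.
Section \ref{sec:pos} treats $\alpha>0$, and borrows three ideas. The first
two moment equations for the conductance are those of
\cite[Proposition 3.1]{BHOZ}. A bound on the number of visited vertices in a
level appears in \cite[Section 2]{Ai08}. Weighting the environment at one site
by the Green function goes back to Kalikow \cite{Ka}. All of these steps are
proved below. The new step is the velocity estimate of Theorem
\ref{thm:bounds} and its proof by last exits.

\section{Passage times, and proof of Theorem \ref{thm:main} for
$\alpha\nearrow0$}\label{sec:neg}

We write $P_x$ for the law of the walk started at $x$ on a fixed tree, and
$\PP,\E$ for averages over both the tree and the walk. The hitting time of $x$
is $T(x)$. The \emph{subtree of $x$} consists of $x$ and its descendants.

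We shall use the gambler's ruin bound
\begin{equation}\label{ruin}
P_{\px}\bigl(T(x)<\infty\bigr)\le1/\lambda\qquad(\lambda>1).
\end{equation}
To check it, let $h(y)=\lambda^{-k}$, where $k$ is the distance from $x$ to the
most recent common ancestor of $x$ and $y$. Then $h$ is bounded and harmonic
off $x$, with $h(x)=1$ and $h(\px)=1/\lambda$, and optional stopping applies.
By \eqref{ruin}, each vertex is visited finitely often.

\begin{lemma}\label{lem:neg}
If $\lambda>m$, then $\rho(X_t)/t\to-1/\theta$ almost surely, where
\[
\theta=\frac1{\lambda-1}\Bigl(1+\frac{m_2}{m(\lambda-m)}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $w(x)=\sum_y\lambda^{\rho(x)-\rho(y)}$, the sum being over the subtree of
$x$. If $w(x)<\infty$, the passage from $x$ to $\px$ takes mean time
$w(x)/\lambda$. Indeed, for the walk restricted to $\px$ and the subtree of
$x$, the measure with mass $1$ at $\px$ and mass $\lambda^{\rho(x)-\rho(y)-1}$
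at each other vertex $y$ is reversible, with finite total jump rate. So this
walk is positive recurrent, and the mass of $y$ is the mean time spent at $y$
during an excursion from $\px$.

For $j\ge1$, let the \emph{bush} $B_j$ be the subtree of $u_j$ with the subtree
of $u_{j-1}$ removed. The bushes are i.i.d., and a bush has on average
$m_2m^{k-2}$ vertices at depth $k\ge1$. Form a tree $\T'$ by replacing the
subtree of $o$ with a descending line $u_0,u_{-1},\dots$ that carries further
independent bushes $B_0,B_{-1},\dots$. In $\T'$, for every $n$,
\[
\frac{\E w(u_n)}{\lambda}
=\frac1\lambda\sum_{j\ge0}\lambda^{-j}
\Bigl(1+\sum_{k\ge1}m_2m^{k-2}\lambda^{-k}\Bigr)=\theta .
\]
Since $\lambda>m$, all the sums $w(x)$ are almost surely finite, in $\T$ as
well as in $\T'$. In either tree, the walk thus makes finitely many excursions
below $o$, each of finite duration. Once these are erased, the two walks have
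the same law. We may therefore work on $\T'$.

Put $t_n=T(u_n)$. Given $\T'$, the increments $t_{n+1}-t_n$ are independent,
and the law of the $n$th is a fixed function of $(B_n,B_{n-1},\dots)$. They can
thus be realized as a factor of an i.i.d.\ sequence, and the ergodic theorem
gives $t_n/n\to\theta$. The number $N_t$ of jumps toward the parent by time
$t$ is a Poisson process of rate $\lambda$, so $N_{t_n}/n\to\lambda\theta$. For
$t_n\le t<t_{n+1}$, the walk lies in the subtree of $u_n$ and has yet to climb
to $u_{n+1}$. Hence
\[
0\le\rho(X_t)+n\le N_{t_{n+1}}-N_{t_n}=o(n),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\alpha<0$]
Since $\lambda-m=-m\alpha+O(\alpha^2)$, Lemma \ref{lem:neg} gives
\[
v_\alpha=-\frac{m(\lambda-1)(\lambda-m)}{m_2+m(\lambda-m)}
=\frac{m^2(m-1)}{m_2}\,\alpha+O(\alpha^2).\qedhere
\]
\end{proof}

\section{The transient regime: proof of Theorem \ref{thm:main} for
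$\alpha\searrow0$}\label{sec:pos}

From now on $1<\lambda<m$. Define
\[
\beta(x)=P_x\bigl(T(\px)=\infty\bigr),\qquad
C(x)=\sum_{y\text{ child of }x}\beta(y).
\]
Both depend only on the subtree of $x$. Conditioning on the first jump gives
\begin{equation}\label{rec}
\beta(x)=\frac{C(x)}{\lambda+C(x)} .
\end{equation}
Write $\beta=\beta(o)$, $C=C(o)$, $b=\E\beta$ and $c=\E C=mb$. The walk $Y$ is
transient by \eqref{LLN}, so $c>0$.

\begin{proposition}\label{prop:cond}
As $\alpha\searrow0$, we have $c=\frac12\D\alpha+O(\alpha^2)$ and
$\E C^2=O(\alpha^2)$.
\end{proposition}

\begin{proof}
By \eqref{rec} and Jensen's inequality, $c/m\le c/(\lambda+c)$. Thus
$c\le m-\lambda\le m\alpha$. Given the number of children of $o$, the terms of
the sum $C$ are independent copies of $\beta\in[0,1]$, so
\begin{equation}\label{mom}
\E C^2=m\,\E\beta^2+m_2b^2,\qquad
\E C^3=m\,\E\beta^3+3m_2b\,\E\beta^2+m_3b^3 .
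\end{equation}
Now $\beta\le C/\lambda$, and $m/\lambda^2$ and $m/\lambda^3$ stay bounded away
from $1$ for small $\alpha$. Hence \eqref{mom} yields first $\E C^2=O(c^2)$ and
then $\E C^3=O(c^3)$. In particular $\varepsilon:=\E[C^2\beta]=O(c^3)$.

From $\lambda\beta=C(1-\beta)$ we get
\[
\lambda^2\beta=\lambda C-C^2+C^2\beta,\qquad
0\le C^2-\lambda^2\beta^2\le2C^2\beta .
\]
Take expectations, and insert the second relation into the first equation of
\eqref{mom}:
\[
\E C^2=\frac{\lambda(m-\lambda)}{m}\,c+\varepsilon,\qquad
\Bigl(1-\frac m{\lambda^2}\Bigr)\E C^2=\frac{m_2}{m^2}\,c^2+O(\varepsilon).
\]
Eliminating $\E C^2$ and dividing by $c$, we find
\begin{equation}\label{c}
c=\frac{m(\lambda^2-m)(m-\lambda)}{\lambda m_2}+O(\varepsilon/c).
\end{equation}
The main term is $m^2(m-1)\alpha/m_2+O(\alpha^2)$, and the error is
$O(c^2)=O(\alpha^2)$.
\end{proof}

\subsection{The time spent at a level}

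For a vertex $x$ with $\rho(x)\ge0$, set
\[
q(x)=P_o\bigl(T(x)<\infty\bigr),\qquad
r(x)=\lambda P_{\px}\bigl(T(x)=\infty\bigr).
\]
By \eqref{ruin}, $r(x)\ge\lambda-1$. We rely on two observations.

\begin{itemize}
\item[(a)] Fix the tree. While the walk is at $x$, jumps after which it never
returns to $x$ occur at rate $r(x)$ toward the parent, and at total rate $C(x)$
toward the children. So, given that $x$ is visited, the total time spent there
is exponential with parameter $r(x)+C(x)$, and the last jump from $x$ goes to a
child with probability $C(x)/(r(x)+C(x))$.

\item[(b)] Fix $n\ge0$. Given the part of $\T$ at levels at most $n$, the
subtrees of the vertices at level $n$ are independent Galton--Watson trees.
For such a vertex $x$, the subtree of $x$ has no effect on $r(x)$, nor on the
walk from $o$ up to time $T(x)$, nor therefore on $q(x)$.
\end{itemize}

Let $L_n$ be the total time that the walk spends at level $n$.

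\begin{lemma}\label{lem:occ}
Almost surely $\rho(X_t)/t\to v_\alpha:=\bar v_\alpha$. Moreover, each $\E L_n$
with $n\ge0$ is finite, and
\[
\frac1n\sum_{k=0}^{n-1}\E L_k\longrightarrow\frac1{v_\alpha}.
\]
\end{lemma}

\begin{proof}
When the walk first reaches $u_j$, $j\ge1$, the bush $B_j$ is independent of
the past. As $b>0$, there is a fixed positive probability that the walk then
steps into $B_j$ and never comes back to $u_j$. So only finitely many $u_j$ are
visited, each finitely often. The walk therefore ends up inside one of the
countably many Galton--Watson subtrees attached to $\Ray$, where it moves like
$Y$. The first claim now follows from \eqref{LLN}.

The sum $\sum_{k=0}^{n-1}L_k$ is the Lebesgue measure of
$\{t:0\le\rho(X_t)<n\}$, so $n^{-1}\sum_{k=0}^{n-1}L_k\to1/v_\alpha$ almost
surely. To take expectations, it suffices to bound $L_n$ in $L^2$ uniformly in
$n\ge0$, for fixed $\alpha$.

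List the distinct visited vertices of level $n$ as $x_1,x_2,\dots$, in order of
first visit, and let $A_i$ be the event that $x_i$ exists. If the walk reaches
$x_i$ and then stays in its subtree, $A_{i+1}$ fails. By (b),
\[
\PP(A_i)-\PP(A_{i+1})\ge\E\sum_{\rho(x)=n}P_o(x_i=x)\,\beta(x)=b\,\PP(A_i),
\]
so $\PP(A_i)\le(1-b)^{i-1}$. By (a) and the strong Markov property, the time
spent at $x_i$, taken to be $0$ off $A_i$, has second moment at most
$2(\lambda-1)^{-2}\PP(A_i)$. Minkowski's inequality gives
\[
(\E L_n^2)^{1/2}\le\frac{\sqrt2}{\lambda-1}\sum_{i\ge1}(1-b)^{(i-1)/2}<\infty .
\qedhere
\]
\end{proof}

\subsection{An argument based on last exits}

\begin{theorem}[Velocity bounds]\label{thm:bounds}
For $1<\lambda<m$,
\[
0\le c-v_\alpha\le\frac{\Var C}{\lambda-1}.
\]
\end{theorem}

\begin{proof}
Fix $n\ge0$. Since $\rho(X_t)\to+\infty$, exactly one vertex of level $n$ is
visited and then left for the last time toward a child. By (a),
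\[
\E L_n=\E\sum_{\rho(x)=n}\frac{q(x)}{r(x)+C(x)},\qquad
1=\E\sum_{\rho(x)=n}\frac{q(x)\,C(x)}{r(x)+C(x)},
\]
and hence
\begin{equation}\label{key}
c\,\E L_n-1=\E\sum_{\rho(x)=n}q(x)\,\frac{c-C(x)}{r(x)+C(x)} .
\end{equation}
For a constant $r\ge\lambda-1$, we subtract $\E[c-C]/(r+c)=0$ and then use
Jensen's inequality to obtain
\[
0\le\E\,\frac{(c-C)^2}{(r+c)(r+C)}=\E\,\frac{c-C}{r+C}
\le\frac{\Var C}{(\lambda-1)(r+c)}
\le\frac{\Var C}{\lambda-1}\;\E\,\frac1{r+C}.
\]
By (b), we may apply this to each term of \eqref{key}, integrating first over
the subtree of $x$ with $q(x)$ and $r(x)$ held fixed. This gives
\[
0\le c\,\E L_n-1\le\frac{\Var C}{\lambda-1}\,\E L_n .
\]
Average over $n$, pass to the limit with Lemma \ref{lem:occ}, and multiply by
$v_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\alpha>0$]
Lemma \ref{lem:occ} shows that $v_\alpha$ exists and equals $\bar v_\alpha$.
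Since $\lambda-1\to m-1>0$, Theorem \ref{thm:bounds} and Proposition
\ref{prop:cond} give
\[
v_\alpha=c+O(\alpha^2)=\frac{\D}2\,\alpha+O(\alpha^2).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:var}
The assumption $m_3<\infty$ was used only to bound $\varepsilon=\E[C^2\beta]$.
Suppose only that $m_2<\infty$. Write $C=\sum_i\beta_i$, and split $C^2$ into
diagonal and off-diagonal terms. Using $\beta\le\min\{1,C/\lambda\}$, we get
\[
\varepsilon\le\frac{m\,\E\beta^3+m_2b\,\E\beta^2}{\lambda}
+\sum_kk(k-1)p_k\min\Bigl\{b^2,\ \frac{2b\,\E\beta^2+kb^3}{\lambda}\Bigr\}.
\]
Here $\E\beta^3\le\varepsilon/\lambda^2$ and $\E\beta^2=O(b^2)$, and the sum
over $k$ is $o(b^2)$ by dominated convergence. Thus $\varepsilon=o(c^2)$, and
\eqref{c} gives $c\sim\D\alpha/2$. The rest of the proof is unchanged, so
$v_\alpha/\alpha\to\D/2$ for every leafless supercritical offspring law of
finite variance.
\end{remark}

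\end{document}
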